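\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\calo}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Non-Hermitian Yang-Mills connections\\ by analytic continuation.}
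\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaledin and Verbitsky on
non-Hermitian Yang-Mills connections close to Hermitian ones. One
application of the holomorphic implicit function theorem shows that their
moduli space complexifies the moduli space of stable bundles. Over a
hyperk\"ahler manifold, autoduality then follows from the identity
principle. We determine exactly which of these connections are autodual;
the original statement needs a hypothesis at singular points. We add short
proofs of the two twistor correspondences of the same paper.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

Let $B$ be a smooth complex vector bundle over a compact connected K\"ahler
manifold $M$. A connection in $B$ is {\bf non-Hermitian Yang-Mills} (NHYM)
if its curvature $F$ has type $(1,1)$ and $\Lambda F$ is a constant scalar.
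Its $(0,1)$-part is a holomorphic structure, and so is the adjoint of its
$(1,0)$-part. Let $\M$ be the moduli space of NHYM connections for which
both are stable, and $\N$ the moduli space of stable holomorphic structures
on $B$. The two parts define a holomorphic map
\[
p:\M\longrightarrow\N\times\overline{\N}.
\]
Let $\M_u\subset\M$ consist of the {\bf Hermitian} connections, those which
preserve some Hermitian metric. When $M$ is hyperk\"ahler, a connection
with $SU(2)$-invariant curvature is called {\bf autodual}.

Kaledin and Verbitsky \cite{KV} introduced $\M$ and described it near
$\M_u$. We take this description as the main theorem of their paper, and
prove it in the following form. A {\bf branch} of $\N$ at a point is an
irreducible component of its reduced germ there.

\begin{theorem}\label{main}
\leavevmode
\begin{description}
\item[(i)] The map $p$ is a biholomorphism from an open neighbourhood of
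$\M_u$ onto an open neighbourhood of the diagonal, and takes $\M_u$ onto
the diagonal.
\item[(ii)] Let $M$ be hyperk\"ahler, with $c_1(B)$ and $c_2(B)$ invariant
under $SU(2)$. Let $x\in\M_u$ and $p(x)=(o,o)$. A point $y\in\M$ close
enough to $x$, with $p(y)=(s,t)$, is autodual if and only if $s$ and $t$
lie on a common branch of $\N$ at $o$.
\end{description}
\end{theorem}

The spaces may be singular or non-reduced. Part (i) is
\cite[Proposition 2.19]{KV}, and gives $\dim\M=2\dim\N$ along $\M_u$.

Part (ii) is the exact form of \cite[Theorem 3.11]{KV}, which asserts that
\emph{every} $y$ close to $x$ is autodual. The argument given there covers
the points with $s=o$, and so does (ii). But such fiberwise neighbourhoods
need not fill a neighbourhood of $\M_u$. By (ii), the full assertion holds
precisely when $\N$ has one branch at $o$, for instance when $o$ is a
smooth point. Thus we prove it in every case in which it is true.
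Example \ref{flat} shows that it can fail.

In \cite{KV}, part (i) is reached by writing equations for the fibers of
$\M\to\N$, matching them with Kuranishi's equations, and passing from the
fibers to the total space. Autoduality takes a second, longer argument.
The connection is expanded in a series of iterated Green operators,
convergence is proved with a Catalan majorant, and the terms are treated
inductively by the quaternionic Hodge theory of \cite{V1}. The recent
papers \cite{Wang,Ren} quote these results from \cite{KV}, and we know of
no other proof.

We write down the inverse of $p$ instead. Given a $(0,1)$-part and a
$(1,0)$-part, we apply a gauge transformation to the second one only. Both
stay integrable, so only the equation for $\Lambda F$ is left, and its
linearization is a Laplacian on sections. This proves (i). The curvature is
now a holomorphic function on $\N\times\overline\N$ near the diagonal.
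It is $SU(2)$-invariant on the diagonal, hence off the diagonal too. No
Kuranishi equations, series, estimates or quaternionic Hodge theory are
needed.

The tools are standard. The linearization is the one which shows that
Hermitian-Einstein metrics persist under deformation \cite{LT}; we allow
the metric to become complex. Continuation from a totally real diagonal is
classical. Autoduality on the diagonal is due to Verbitsky \cite{V1}, and
we include its short proof.

\subsection{Contents}

\begin{itemize}
\item Section \ref{kahler} proves Theorem \ref{main} (i).

\item Section \ref{hk} proves (ii). The new proof of the results of
\cite{KV} ends with Subsection \ref{continuation}. Subsection \ref{sharp}
gives the converse and the counterexample.

\item Section \ref{twistor} proves the two other principal results of
\cite{KV}: the twistor transform (Theorem 5.12 there) and the
correspondence with twistor lines (Theorem 7.2 there, with a necessary
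correction of the topological type). In these two proofs we only shorten
known arguments.

\item Section \ref{open} states a question.
\end{itemize}

\section{The K\"ahler case.}\label{kahler}

\subsection{Connections and moduli spaces}

We write a connection as $\nabla=\db+\partial$, by type. By Chern-Weil
theory there is a single constant $c\in\sqrt{-1}\,\mathbb R$ such that
\begin{equation}\label{trace}
\int_M\tr\bigl(\Lambda F(\nabla)-c\id\bigr)=0
\end{equation}
for all connections $\nabla$ in $B$.

\begin{defn}
The connection $\nabla$ is {\bf NHYM} if $\db^2=0$, $\partial^2=0$ and
$\Lambda F(\nabla)=c\id$.
\end{defn}

A gauge transformation $g$ acts on a connection, or on either of its parts,
by $D^g=g^{-1}\circ D\circ g$. A Hermitian metric $h$ defines the
{\bf adjoint connection} $\nabla^\dagger$, given in a unitary frame by
$(d+A)^\dagger=d-A^\dagger$. This antiholomorphic involution exchanges
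$(0,1)$-parts with $(1,0)$-parts, and its fixed points are the $h$-unitary
connections. It satisfies
\begin{equation}\label{dagger}
F(\nabla^\dagger)=-F(\nabla)^\dagger,\qquad
(D^g)^\dagger=(D^\dagger)^{(g^\dagger)^{-1}}.
\end{equation}
The map $p$ sends $[\db+\partial]$ to $([\db],[\partial^\dagger])$, and
does not depend on $h$.

The spaces $\N$ and $\M$ carry the quotient topology and the usual complex
structure, given by local slices for the gauge action.\footnote{We use
connections of class $C^{1,\alpha}$ and gauge transformations of class
$C^{2,\alpha}$. By elliptic regularity this does not change the moduli
spaces, and Lemma \ref{ift} gives smooth solutions for smooth data.}
We use only the properties which characterize this structure.
\begin{description}
\item[(a)] A holomorphic family induces a holomorphic map from its base to
the moduli space. Near any point, the identity map is induced by a family,
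called {\bf universal}, through any given representative.
\item[(b)] Two families induce the same map if and only if, locally on the
base, they differ by a holomorphic family of gauge transformations.
\end{description}
The ``only if'' in (b) is needed just for $\N$. Recall also that stability
is open, that stable bundles have only scalar endomorphisms, and that $\N$
is Hausdorff and second countable. For all this see \cite{Ko,KO,LT}.

The one deep result used, here as in \cite{KV}, is the following. Its
second assertion is due to Kobayashi and L\"ubke (see \cite{Ko}).

\begin{theorem}[Uhlenbeck, Yau \cite{UY}]\label{uy}
Each stable holomorphic structure on $B$ is the $(0,1)$-part of exactly one
Hermitian NHYM connection. A Hermitian NHYM connection with irreducible
holonomy has stable $(0,1)$-part.
\end{theorem}

\subsection{Gauging one half of a connection}

Let $C_0^{k,\alpha}$ be the space of $C^{k,\alpha}$ sections $u$ of
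$\End B$ with $\int_M\tr u=0$.

\begin{lemma}\label{ift}
Let $\nabla_0=\db_0+\partial_0$ be an $h$-unitary NHYM connection whose
parallel endomorphisms are scalar. For every connection
$\nabla=\db+\partial$ near $\nabla_0$, the equation
\begin{equation}\label{eq}
\Lambda F(\db+\partial^g)-c\id=0
\end{equation}
has a unique solution $g\in\id+C_0^{2,\alpha}$ near $\id$. This solution is
holomorphic in $\nabla$, and uniqueness holds in holomorphic families too.
If $\nabla$ is $h$-unitary, then $R(\nabla):=\db+\partial^g$ is Hermitian.
\end{lemma}

\begin{proof}
By \eqref{trace}, the left side of \eqref{eq} is a holomorphic function of
$(\nabla,g)$ with values in $C_0^{0,\alpha}$. It vanishes at
$(\nabla_0,\id)$, and its derivative in $g$ there is
\[
u\longmapsto\Lambda\db_0\partial_0u
=\frac1{2\sqrt{-1}}\nabla_0^*\nabla_0u .
\]
The equality follows from the K\"ahler identities, since
$[\Lambda F(\nabla_0),u]=0$. The operator $\nabla_0^*\nabla_0$ is elliptic
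and self-adjoint with kernel $\C\id$, so it is an isomorphism
$C_0^{2,\alpha}\to C_0^{0,\alpha}$. The holomorphic implicit function
theorem gives everything but the last assertion.

Let $\nabla$ be $h$-unitary. By \eqref{dagger}, taking the adjoint of
$\db+\partial^g$ and then applying $g^\dagger$ yields
$\db+\partial^{g^\dagger}$. So $g^\dagger$ also solves \eqref{eq}, and
$g=g^\dagger$ by uniqueness. Being near $\id$, $g$ is positive. Hence
$R(\nabla)$ is gauge equivalent to $\db^{g^{-1/2}}+\partial^{g^{1/2}}$,
which is $h$-unitary by \eqref{dagger}.
\end{proof}

\subsection{The complexification}\label{compl}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Represent $x\in\M_u$ by an $h$-unitary connection
$\nabla_0=\db_0+\partial_0$. Its parallel endomorphisms are holomorphic,
hence scalar, so Lemma \ref{ift} applies. Let $\db_s$ be a universal family
through $\db_0$ over a small neighbourhood $S\subset\N$ of $o=[\db_0]$.
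Then $\partial_t:=(\db_t)^\dagger$ is holomorphic in $t\in\overline S$. Put
\begin{equation}\label{family}
\nabla_{s,t}=R(\db_s+\partial_t),\qquad (s,t)\in S\times\overline S .
\end{equation}
The two parts of $\nabla_{s,t}$ are $\db_s$ and a conjugate of
$\partial_t$, so both have square zero. Thus \eqref{family} is a
holomorphic family of NHYM connections, and $\nabla_{s,s}$ is Hermitian.
The induced map $\rho:S\times\overline S\to\M$ satisfies $\rho(o,o)=x$ and
$p\circ\rho=\id$.

Now let $\nabla_z$ be any holomorphic family of NHYM connections with
$\nabla_{z_0}=\nabla_0$, and write $p[\nabla_z]=(s(z),t(z))$. Applying (b)
to each part, we get
\[
\nabla_z=(\db_{s(z)})^{a_z}+(\partial_{t(z)})^{b_z}
\]
near $z_0$, with $a_z$ and $b_z$ holomorphic in $z$. By stability,
$a_{z_0}$ and $b_{z_0}$ are scalars. Scalars act trivially, so we may
rescale $b_z$ to put $g_z=b_za_z^{-1}$ in $\id+C_0^{2,\alpha}$. Then
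$g_{z_0}=\id$, and $g_z$ solves \eqref{eq} for
$\db_{s(z)}+\partial_{t(z)}$. By uniqueness,
$\nabla_z=(\nabla_{s(z),t(z)})^{a_z}$ near $z_0$. For a universal family
this says that $\rho\circ p=\id$ near $x$. So $p$ is locally biholomorphic
along $\M_u$.

By Theorem \ref{uy}, $p$ maps $\M_u$ bijectively onto the diagonal. The
inverse is continuous, being locally $(s,s)\mapsto\rho(s,s)$. A continuous
section of a local homeomorphism over a closed subset of a paracompact
space extends to an open neighbourhood \cite[II.3.3]{Go}. Such an extension
is the required inverse of $p$.
\end{proof}

\section{Autoduality in the hyperk\"ahler case.}\label{hk}

\subsection{Continuation from the diagonal}\label{continuation}

Let $M$ be hyperk\"ahler, of complex dimension $n$. The imaginary unit
quaternions $L\in S^2$ give the {\bf induced complex structures}, with
K\"ahler forms $\omega_L$ and contractions $\Lambda_L$. The spaces $\M$ and
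$\N$ refer to $L=I$. The group $SU(2)$ of unit quaternions acts pointwise
on forms, and permutes the $\omega_L$ transitively. A cohomology class is
{\bf invariant} if its harmonic representative is.

The $L\in S^2$ generate $SU(2)$, so a $2$-form is invariant exactly when it
has type $(1,1)$ for all $L$. Such a form is killed by each $\Lambda_L$,
since some element of $SU(2)$ sends $\omega_L$ to $-\omega_L$. In
particular, an autodual connection is NHYM for every $L$.

In the rest of this section $c_1(B)$ and $c_2(B)$ are invariant. Then $c=0$
for every $L$.

\begin{lemma}[Verbitsky \cite{V1}]\label{herm}
A Hermitian connection which is NHYM for one induced complex structure is
autodual.
\end{lemma}

\begin{proof}
The curvature $F$ is skew-Hermitian, so for each $L$ the pointwise
Hodge-Riemann relations give
\[
\int_M\tr(F\wedge F)\wedge\frac{\omega_L^{n-2}}{(n-2)!}
=\|F\|^2-4\|F_L^{0,2}\|^2-\|\Lambda_LF\|^2 .
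\]
The form $\tr(F\wedge F)$ represents a multiple of $c_1^2-2c_2$, so it is
cohomologous to an invariant form. Hence the left side does not depend on
$L$. Neither, then, does $4\|F_L^{0,2}\|^2+\|\Lambda_LF\|^2$. This sum
vanishes for one $L$, and so for all.
\end{proof}

Keep the notation of Subsection \ref{compl}. Shrink $S$ so that its reduced
irreducible components $S_1,\dots,S_k$ represent the branches at $o$. The
next statement is the ``if'' part of Theorem \ref{main} (ii).

\begin{theorem}\label{autodual}
If $s,t\in S_j$ for some $j$, then $\nabla_{s,t}$ is autodual.
\end{theorem}

\begin{proof}
Fix $m\in M$, and let $f(s,t)$ be the non-invariant component of
$F(\nabla_{s,t})$ at $m$. This is a vector-valued holomorphic function on
$S\times\overline S$, and $f(s,s)=0$ by Lemma \ref{herm}. In coordinates
centred at a smooth point of $S_j$ we have
$f=\sum f_{\mu\nu}s^\mu\bar t^{\,\nu}$, and $f(s,s)=0$ forces all
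$f_{\mu\nu}$ to vanish. The smooth locus of $S_j\times\overline{S_j}$ is
connected and dense, so $f=0$ on $S_j\times\overline{S_j}$.
\end{proof}

\subsection{The converse and a counterexample}\label{sharp}

The following proposition completes Theorem \ref{main} (ii).

\begin{prop}
If $(s,t)$ is close enough to $(o,o)$ and $\nabla_{s,t}$ is autodual, then
$s,t\in S_j$ for some $j$.
\end{prop}

\begin{proof}
By Lemma \ref{herm}, $\nabla_0$ is NHYM for every $L\in S^2$, so Lemma
\ref{ift} gives a map $R_L$ for every $L$. Equation \eqref{eq} is
real-analytic in $L$, and $S^2$ is compact. Hence the $R_L$ are defined on
a common neighbourhood of $\nabla_0$, and are jointly real-analytic in $L$
and the connection.

Let $\db_L$ be the $(0,1)$-part of $\nabla_{s,t}$ with respect to $L$, and
put
\[
D_L=R_L\bigl(\db_L+(\db_L)^\dagger\bigr).
\]
Autoduality gives $\db_L^2=0$, so $D_L$ is Hermitian and NHYM for $L$. By
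Lemma \ref{herm} it is autodual, hence NHYM for $I$. It is close to
$\nabla_0$, uniformly in $L$. Therefore $p[D_L]=(\varphi(L),\varphi(L))$
for a map $\varphi:S^2\to S$. This map is real-analytic: extend the family
holomorphically to a local complexification of $S^2$, where integrability
persists, and apply (a).

With respect to $I$, the connection $D_I$ has the same $(0,1)$-part as
$\nabla_{s,t}$, and $D_{-I}$ has the same $(1,0)$-part. So $\varphi(I)=s$
and $\varphi(-I)=t$. The finitely many closed real-analytic sets
$\varphi^{-1}(S_j)$ cover $S^2$. One of them has an interior point, and is
therefore all of $S^2$.
\end{proof}

\begin{example}\label{flat}
Let $T=\mathbb H/\Z\langle1,i,j,k\rangle$, and define automorphisms of the
hyperk\"ahler torus $T^3$ by
\[
\alpha(q)=(-q_1,\ q_2,\ q_3+\tfrac12),\qquad
\beta(q)=(q_1+\tfrac14,\ -q_2,\ q_3+\tfrac i2).
\]
We have $\alpha^2=\beta^4=1$ and $\alpha\beta\alpha=\beta^{-1}$, and they
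generate a dihedral group $G$ of order $8$. It acts freely: $\beta^2$
translates $q_1$, and the other non-trivial elements translate $q_3$. So
$M=T^3/G$ is a compact hyperk\"ahler manifold. The irreducible
representation
\[
\alpha\mapsto P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta\mapsto Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
defines a flat unitary bundle $B=(T^3\times\C^2)/G$. It is stable by
Theorem \ref{uy}, and its real Chern classes vanish.

Let $dz$ and $dw$ be non-zero constant $(1,0)$-forms on the first and
second factors. Since $PQ=-QP$, the connections
\[
\nabla_\varepsilon=d+\varepsilon\,(Q\,dz+P\,d\bar w),\qquad
F(\nabla_\varepsilon)=2\varepsilon^2QP\,dz\wedge d\bar w,
\]
descend to $B$. The form $dz\wedge d\bar w$ is primitive of type $(1,1)$,
so they are NHYM. It is not invariant, because $J$ takes $dz$ to a
$(0,1)$-form on the first factor. By openness of stability,
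$[\nabla_\varepsilon]\in\M$ for small $\varepsilon$. These points tend to
$[\nabla_0]\in\M_u$, and none with $\varepsilon\ne0$ is autodual.
\end{example}

\begin{rem}
The form of $\nabla_\varepsilon$, and the idea of gaining stability on a
finite quotient, come from Ren \cite{Ren}, who traces the formula to
Dallagnol and Jardim. In \cite{Ren} the groups have order two, and the
limit at $\varepsilon=0$ is reducible. A non-abelian group makes the limit
stable.
\end{rem}

\section{Bundles over the twistor space.}\label{twistor}

\subsection{The twistor transform}

In this subsection $M$ is any hyperk\"ahler manifold. Its {\bf twistor
space} is $X=M\times\cp$, with projections $\sigma$ to $M$ and $\pi$ to
$\cp=S^2$. In a suitable affine coordinate $\zeta$, the $(0,1)$-vectors of
$X$ are spanned by $\partial/\partial\bar\zeta$ and the vectors
$v+\zeta Jv$ with $v\in T_I^{0,1}M$ (see \cite{HKLR}). The curves
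$\{m\}\times\cp$ are the {\bf horizontal lines}.

\begin{theorem}
The functor $(B,\nabla)\mapsto(\sigma^*B,(\sigma^*\nabla)^{0,1})$ is an
equivalence from autodual bundles on $M$ to holomorphic bundles on $X$
which are trivial on every horizontal line.
\end{theorem}

The proof is Ward's Liouville argument \cite{Wa}; see \cite{MS} for the
quaternionic setting. It replaces the complexes of \cite[Section 5]{KV}.

\begin{proof}
The operator $(\sigma^*\nabla)^{0,1}$ is integrable exactly when
$F_L^{0,2}=0$ for all $L$. Since $F_L^{2,0}=F_{-L}^{0,2}$, this is
autoduality. A holomorphic map between two transforms is constant on
horizontal lines, so it is a pullback $\sigma^*u$. A pullback is
holomorphic exactly when $\nabla_L^{0,1}u=0$ for all $L$, that is, when $u$
is parallel. So the functor is well defined and fully faithful.

Let $(E,\db)$ be trivial on horizontal lines, and $B=E|_{\zeta=0}$. Each
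vector of $B_m$ extends uniquely to a holomorphic section over
$\{m\}\times\cp$. This identifies $E$ with $\sigma^*B$. The identification
is smooth, since it comes from inverting the operators
$e\mapsto(\db e,e(0))$ on the lines, which are isomorphisms of H\"older
spaces of every order and depend smoothly on $m$.

Let $b$ and $v$ be local sections of $B$ and $T_I^{0,1}M$. The field
$v+\zeta Jv$ commutes with $\partial/\partial\bar\zeta$, so $\db^2=0$ shows
that $\db_{v+\zeta Jv}(\sigma^*b)$ is holomorphic in $\zeta$. It has at
most a simple pole at infinity, because $\zeta^{-1}v+Jv$ is regular there.
So it is a polynomial of degree at most one, which we write as
\[
\db_{v+\zeta Jv}(\sigma^*b)=\nabla_vb+\zeta\,\nabla_{Jv}b .
\]
This defines $\nabla$ on $T_I^{0,1}M\oplus JT_I^{0,1}M=TM\otimes\C$.
Comparing coefficients in the Leibniz rule shows that $\nabla$ is a
connection. By construction $\db=(\sigma^*\nabla)^{0,1}$, so $\nabla$ is
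autodual.
\end{proof}

\subsection{Fiberwise stable bundles and twistor lines}

Let $M$ again be compact, with $c_1(B)$ and $c_2(B)$ invariant. Let
$\widehat X\to\cp$ be the relative moduli space of stable bundles of smooth
type $B$ on the fibers of $\pi$. This is the twistor space of the
{\bf Mukai dual} $\widehat M=\N$ (see \cite[10.2]{V2}). Its defining
property \cite{KO} is the relative form of (a) and (b). A map
$Y\to\widehat X$ over $\cp$ is induced, locally on $Y$, by a bundle on
$Y\times_{\cp}X$. Two such bundles induce the same map exactly when they
differ by a line bundle from $Y$.

Let $\Sec$ be the Douady space of {\bf twistor lines}, that is, of
holomorphic sections of $\widehat X\to\cp$. Let $\F$ be the moduli space of
bundles on $X$ whose restriction to every fiber of $\pi$ is stable of
smooth type $B$. It is open in the moduli space of simple
bundles.\footnote{Such a bundle $E$ is also stable on $X$, as \cite{KV}
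requires, because it has no saturated subsheaf $E'$ of intermediate rank.
Indeed, $c_1(E')$ would restrict to a class on $M$ of type $(1,1)$ for all
$L$, hence of degree zero, and $E'$ would destabilize $E$ on a general
fiber.} The group $\Z$ acts on $\F$ by tensoring with $\pi^*\calo(1)$. This
shifts the degree on horizontal lines by $\rank B$, so it permutes the
connected components freely.

\begin{theorem}\label{lines}
Restriction to the fibers gives an isomorphism of complex spaces
$\F/\Z\cong\Sec$.
\end{theorem}

We glue local universal bundles, as in \cite{KV,BT}. Adding one disc at a
time avoids the cocycle condition.

\begin{proof}
Let $s:Z\times\cp\to\widehat X$ be a family of sections. It suffices to
show that, locally on $Z$, it is induced by a bundle on $Z\times X$ which
is unique up to the action of $\Z$. Shrinking $Z$, we may assume that it is
Stein and contractible, and that $s$ is induced by bundles $E_j$ over
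$Z\times U_j$, for discs $U_1,\dots,U_l$ covering $\cp$.

Suppose that $E$ induces $s$ over $Z\times U$, where
$U=U_1\cup\dots\cup U_{j-1}$. The space $Z\times(U\cap U_j)$ is Stein and
has no second integral cohomology, so all line bundles on it are trivial.
Hence $E$ and $E_j$ are isomorphic over the whole overlap, and can be
glued. Induction on $j$ gives existence. Uniqueness follows from
$\Pic(Z\times\cp)=\Z$.
\end{proof}

In \cite[Theorem 7.2]{KV} the bundles are required to be smoothly
isomorphic to $\sigma^*B$ on all of $X$. These bundles form an open and
closed subspace of $\F$, meeting each $\Z$-orbit at most once. Theorem
\ref{lines} identifies it with a union of connected components of $\Sec$,
which contains the horizontal lines. This union need not be all of $\Sec$.

\begin{example}
By \cite{BBH}, there are a polarized K3 surface $M$ and a rank two bundle
$B$, with $c_1(B)$ primitive of type $(1,1)$, for which $\widehat M$ is a
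K3 surface. The Chern classes of $B$ are then invariant. A twistor line
projects to a map $\varphi:S^2\to\widehat M$.

Suppose that the line comes from a holomorphic structure on $\sigma^*B$.
Normalized Hermitian-Einstein metrics on the fibers then lift $\varphi$ to
the affine space of $h$-unitary connections. The K\"ahler forms
$\widehat\omega_L$ of $\widehat M$ are induced by constant, hence exact,
forms on this space. So $\int\varphi^*\widehat\omega_L=0$ for all $L$.

On the other hand, an integral class of square $-2$ on $\widehat M$ has
type $(1,1)$ for some $L$. By Riemann-Roch it is effective up to sign, so
the fiber $\widehat X_L$ contains a smooth rational curve $C$. This curve
does not move in $\widehat X$, since $C^2<0$ in its fiber and $[C]$ has
type $(1,1)$ only for $\pm L$. Let $\ell$ be a horizontal line meeting $C$;
its normal bundle is $\calo(1)^{\oplus2}$. The nodal curve $\ell\cup C$
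moves in a family of dimension at least
$-K_{\widehat X}\cdot(\ell+C)=4$. The nearby singular curves consist of $C$
and a line meeting it, and have only three parameters. So some nearby curve
is smooth. It is a twistor line with
$\int\varphi^*\widehat\omega_L=\int_C\widehat\omega_L>0$.
\end{example}

\section{An open question.}\label{open}

Example \ref{flat} relies on the fundamental group of $M$. On simply
connected hyperk\"ahler manifolds, stable bundles with invariant Chern
classes can have obstructed deformations \cite{Bo}. Obstructions alone,
however, do not affect Theorem \ref{main} (ii).

\begin{question}
Let $M$ be a simply connected compact hyperk\"ahler manifold, with $c_1(B)$
and $c_2(B)$ invariant. Does $\N$ have a single branch at every point?
Equivalently, does \cite[Theorem 3.11]{KV} hold as stated for such $M$?
\end{question}

\begin{thebibliography}{HKLR}

\bibitem[BBH]{BBH} C. Bartocci, U. Bruzzo, D. Hern\'andez Ruip\'erez,
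\emph{A Fourier-Mukai transform for stable bundles on K3 surfaces},
J. Reine Angew. Math. 486 (1997), 1--16.

\bibitem[BT]{BT} I. Biswas, A. Tomberg, \emph{On vector bundles over
hyperk\"ahler twistor spaces}, arXiv:1911.00833.

\bibitem[Bo]{Bo} A. Bottini, \emph{The tangent bundle of a generalized
Kummer fourfold is obstructed}, arXiv:2608.24860.

\bibitem[Go]{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, 1958.

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108
(1987), 535--589.

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, \emph{Non-Hermitian Yang-Mills
connections}, Selecta Math. (N.S.) 4 (1998), 279--320;
arXiv:alg-geom/9606019.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Differential geometry of complex
vector bundles}, Princeton University Press, 1987.

\bibitem[KO]{KO} S. Kosarew, C. Okonek, \emph{Global moduli spaces and
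simple holomorphic bundles}, Publ. Res. Inst. Math. Sci. 25 (1989), 1--19.

\bibitem[LT]{LT} M. L\"ubke, A. Teleman, \emph{The Kobayashi-Hitchin
correspondence}, World Scientific, 1995.

\bibitem[MS]{MS} M. Mamone Capria, S. Salamon, \emph{Yang-Mills fields on
quaternionic spaces}, Nonlinearity 1 (1988), 517--530.

\bibitem[Ren]{Ren} G. Ren, \emph{Non-Hermitian Yang--Mills connections with
vanishing Chern classes}, arXiv:2609.39961.

\bibitem[UY]{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of
Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure
Appl. Math. 39 (1986), S257--S293.

\bibitem[V1]{V1} M. Verbitsky, \emph{Hyperholomorphic bundles over a
hyperk\"ahler manifold}, J. Algebraic Geom. 5 (1996), 633--669.

\bibitem[V2]{V2} M. Verbitsky, \emph{Hypercomplex varieties},
arXiv:alg-geom/9703016.

\bibitem[Wang]{Wang} X. Wang, \emph{Geometry of non-Hermitian Yang--Mills
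moduli spaces}, arXiv:2606.13403.

\bibitem[Ward]{Wa} R. S. Ward, \emph{On self-dual gauge fields}, Phys.
Lett. A 61 (1977), 81--82.

\end{thebibliography}

\end{document}
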